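# Full Wada property in systems with linear delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the forced delayed action oscillator has the full Wada property on open sets of parameters: every history function outside its three basins lies on the boundary of all three. This answers a question of Daza, Wagemakers and Sanjuán. For the inverted potential under slow forcing we find the exact threshold for the property. With other potentials, one linear delay and a sinusoidal forcing produce any number of periodic attractors whose basins share a single boundary. The proofs are analytical and cover the whole infinite-dimensional space of histories.

## I. Introduction

This work has two aims. The first is to prove, without simulations, that a delay equation can have Wada basins. The second is to show that a linear delayed term suffices, even for arbitrarily many basins.

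The state of an equation with delay $\tau$ is a history in $\mathcal C=C([-\tau,0],\mathbb R)$, with the supremum norm. A plot of basins shows only a slice of $\mathcal C$, such as the affine histories $A+Bt$. We say that $N\ge3$ disjoint nonempty open basins have the **full Wada property** if
$$\partial B_1=\dots=\partial B_N=\mathcal C\setminus(B_1\cup\dots\cup B_N).$$
The common boundary is then nowhere dense, so no room is left for another basin.

Kennedy and Yorke brought Wada basins into dynamics [1], and Nusse and Yorke gave a planar criterion based on basin cells [2]. Daza, Wagemakers and Sanjuán [3] found numerically three Wada basins in slices of an equation with nonlinear delayed feedback. For the forced delayed action oscillator (DAO), whose delay is linear, they found only partially Wada basins and left open whether the full property can occur. Later tests for the property [4] and later pictures of basins with delay [5] are also numerical. Recent work with interval arithmetic concerns nested boundaries of planar maps [6]. We know of no earlier proof of the Wada property for a delay equation.

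Our tools have a long history. The reduction to a plane uses the Lyapunov–Perron method [7,8]. The Takens–Bogdanov point of the unforced DAO was studied in [9]. Return maps near forced homoclinic loops, and their logarithmic one-dimensional limits, go back to Afraimovich and Shilnikov; see [10,11]. Chaos under slow forcing is treated in [12,13]. What we add is control of *every* solution outside the basins, which a horseshoe alone does not give.

Section II states the results and reduces them to planar problems. Section III treats the double well and Section IV treats slow forcing. Section V discusses the scope of the results.

## II. Forced delayed action oscillator

### A. Results

The forced DAO is
$$\dot x+x\big((1+\alpha)x^2-1\big)-\alpha x(t-\tau)=F\sin\omega t.\tag{1}$$
The first result concerns the double-well range $\alpha>-1$ explored in [3].

**Theorem 1.** *There is a curve $\tau_h(\alpha)=1+\frac{22}{15}(1+\alpha)+o(1+\alpha)$ with the following property. Fix $\Omega>0$, let $1+\alpha>0$ be small enough, and put $\tau=\tau_h(\alpha)$ and $\omega=\Omega\sqrt{1+\alpha}$. For $F$ in a sequence of intervals accumulating at $0$, Eq. (1) has two attracting periodic solutions and an attracting invariant torus. Their basins have the full Wada property in $\mathcal C$, and also in an open region of the plane of affine histories. This persists under small changes of $(\alpha,\tau,F,\omega)$.*

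Consider more generally
$$\dot x=\frac{1-\gamma\varepsilon/2}{\varepsilon}\big[x(t)-x(t-\varepsilon)\big]+\frac\varepsilon2\big[f\sin\nu t-V'(x(t))\big].\tag{2}$$
For $V'(x)=\eta(x^3-x)$, this is Eq. (1) with time multiplied by $\varepsilon/\tau$, where
$$-\alpha\tau=1-\frac{\gamma\varepsilon}2,\qquad(1+\alpha)\tau=\frac{\eta\varepsilon^2}2,\qquad F=\frac{\varepsilon^2f}{2\tau},\qquad\omega=\frac{\varepsilon\nu}\tau.\tag{3}$$

**Theorem 2.** *For every $N\ge3$ there are a smooth potential $V$ and an open set of $(\varepsilon,\gamma,f,\nu)$ for which all solutions of (2) are bounded, and there are $N$ exponentially stable periodic solutions whose basins have the full Wada property. The property also holds in every linear subspace of $\mathcal C$ that contains the affine histories.*

**Theorem 3.** *Take $\eta=-1$ in (3), so that $\alpha<-1$. Let $0<\gamma<\sqrt{3/2}$ and $0<f<2/(3\sqrt3)$, with $f$ different from*
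$$f_c=\frac{\sqrt2\,\gamma}3\Big(1-\frac{2\gamma^2}9\Big).$$
*Take $\nu$ small, and then $\varepsilon$ small. Equation (1) has three open basins: $B_\pm$, of solutions that blow up to $\pm\infty$, and $B_0$, of a stable periodic solution.*

*(a) If $f>f_c$, they have the full Wada property in $\mathcal C$, and among the affine histories of norm less than $2$.*

*(b) If $f<f_c$, no history lies on the boundary of all three.*

*Both conclusions persist under small changes of $(\alpha,\tau,F,\omega)$.*

### B. Reduction to a plane

Write the state of (2) as $\phi(\vartheta)=x(t+\varepsilon\vartheta)$, $\vartheta\in[-1,0]$, and set
$$X=2\int_{-1}^0(1+\vartheta)\phi\,d\vartheta,\qquad y=\frac2\varepsilon\Big(\phi(0)-\int_{-1}^0\phi\,d\vartheta\Big).$$
Then $\phi=X+\varepsilon y(\vartheta+\frac13)+\varepsilon w$, where $w$ lies in the subspace $W$ on which both functionals vanish. With $z=(X,y)$, this identifies $\mathcal C$ with $\mathbb R^2\times W$. The affine histories are those with $w=0$. Differentiation gives exactly $\dot X=y$ and $\dot y=G$, where
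$$G=-\gamma\big(y+w(0)-w(-1)\big)+f\sin\nu t-V'\big(X+\varepsilon y/3+\varepsilon w(0)\big).\tag{4}$$

The characteristic equation of $x'(T)=x(T)-x(T-1)$ is $\lambda\big(1-\int_0^1e^{-\lambda s}ds\big)=0$. Its only root with $\operatorname{Re}\lambda\ge0$ is the double root $0$, which gives the affine solutions, and $W$ is the invariant complement. The variation of constants formula [14, Chs. 6–7] therefore gives
$$w(t)=S\Big(\frac{t-t_0}\varepsilon\Big)w(t_0)+\int_{t_0}^tR\Big(\frac{t-t'}\varepsilon\Big)G(t')\,dt',$$
where $\|S(T)\|+\|R(T)\|\le Ce^{-2\beta T}$ for a universal $\beta>0$.

**Lemma 1.** *Let $V''$ be bounded and $\varepsilon$ small, locally uniformly in the other parameters.*

*(a) There is an invariant graph $w=\Psi(t,z)$, of period $2\pi/\nu$ in $t$, with $\|\Psi(t,0)\|+\operatorname{Lip}_z\Psi\le C\varepsilon$. It contains all bounded solutions defined on $\mathbb R$.*

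*(b) Every solution approaches exactly one solution on the graph at the rate $e^{-\beta t/\varepsilon}$. Let $\pi_t(z,w)\in\mathbb R^2$ be the position of this companion at time $t$. Then $(z,w)\mapsto(\pi_t(z,w),w)$ is a homeomorphism of $\mathbb R^2\times W$. Two states with the same $\pi_t$ satisfy $|\Delta z|\le C\varepsilon\|\Delta w\|$.*

*Proof.* The function $G$ is Lipschitz in $(z,w)$, uniformly in $\varepsilon\le1$. Let $J(X,y)=(y,0)$ and $e_2=(0,1)$, and use the norm $\sup e^{\beta(t-t_0)/\varepsilon}|\cdot|$.

On $t\le t_0$, the solutions of finite norm with $z(t_0)=z_0$ are the fixed points of
$$z(t)=e^{J(t-t_0)}z_0-\int_t^{t_0}e^{J(t-t')}e_2G\,dt',\qquad w(t)=\int_{-\infty}^tRG\,dt'.$$
Both integral operators have norm $O(\varepsilon)$. The contraction principle gives (a), with $\Psi(t_0,z_0)=w(t_0)$.

On $t\ge t_0$, call two solutions equivalent if their difference has finite norm. Such differences are the fixed points of
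$$\Delta z(t)=-\int_t^\infty e^{J(t-t')}e_2\,\Delta G\,dt',\qquad\Delta w(t)=S\,\Delta w(t_0)+\int_{t_0}^tR\,\Delta G\,dt'.$$
This is again a contraction. For a given solution, each $\Delta w(t_0)$ determines one equivalent solution, and
$$|\Delta z(t_0)|\le C\varepsilon\|\Delta w(t_0)\|,\qquad|\Delta z(t)|+\|\Delta w(t)\|\le Ce^{-\beta(t-t_0)/\varepsilon}\|\Delta w(t_0)\|.$$
Thus each class is a $C\varepsilon$-Lipschitz graph over $W$, and it meets the graph of $\Psi$ exactly once. The map in (b) is therefore bijective.

The last inequality shows that equivalence is a closed relation. The map and its inverse thus have closed graphs. They are also locally bounded and change only the component in $\mathbb R^2$, so they are continuous. ∎

Hence every basin is a product of a planar basin with $W$, up to a homeomorphism that preserves $w$. The DAO has unbounded $V''$, so we will modify its potential at large $|x|$. The next lemma handles large histories.

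**Lemma 2.** *Let $\pi_t$ be as in Lemma 1. Let $P$ be the solution map from time $0$ to $t_1=n\varepsilon$ of (2) with any smooth potential, and suppose it is defined at $\phi$. Then $\pi_{t_1}\circ P$ maps every neighbourhood of $\phi$ to a neighbourhood of $\pi_{t_1}P\phi$.*

*Proof.* The variational equation is $\dot\xi=a(t)\xi-k\xi(t-\varepsilon)$ with $k\ne0$. Take a $C^1$ function on $[t,t+\varepsilon]$ that satisfies it at the single instant $t+\varepsilon$. Solving for the delayed term gives a history that produces this function. Such functions are dense in $\mathcal C$, so $DP(\phi)$ has dense range.

Choose $\psi_1,\psi_2$ whose images are close to the basis vectors of $\mathbb R^2\times\{0\}$. On a small disc $\phi+a_1\psi_1+a_2\psi_2$, distinct points have images with $\|\Delta w\|<|\Delta z|$. By Lemma 1(b), $\pi_{t_1}\circ P$ is injective on this disc. Invariance of domain finishes the proof. ∎

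We call a solution **free** if it belongs to none of the basins under consideration. Open disjoint basins have only free points on their boundaries. To prove the full Wada property, it therefore suffices to show that every neighbourhood of a free point meets every basin.

## III. Forced DAO with a double well

### A. A repelling figure-eight

Multiplying $x$ and $f$ by $\sqrt\eta$, we may take $V'=x^3-\eta x$, with $\eta>0$ small. Multiply $V'$ by an even smooth cutoff equal to $1$ on $[-1,1]$, and fix a small $\varepsilon$.

Regard $f\sin\nu t$ and $f\cos\nu t$ as two more state variables. For any prescribed $k$ and small $\varepsilon$, the first contraction in Lemma 1 works for all weight exponents between $\beta/(2k\varepsilon)$ and $\beta/\varepsilon$. The smoothness theorem for centre manifolds [15] then makes $\Psi$ a $C^k$ function of the state variables and parameters. In particular, the term of first order in $f$ in the planar system is a pure harmonic. The planar system has the symmetry $(t,z)\mapsto(t+\pi/\nu,-z)$.

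For $f=0$ we have $\Psi=O((|\gamma|+|\eta|)|z|+|z|^3)$, and (4) gives
$$\dot X=y,\qquad\dot y=\beta_1X+\beta_2y-X^3-\varepsilon X^2y+\cdots.$$
Here $\beta_1=\eta$ and $\beta_2=-\gamma+\varepsilon\eta/3$, up to terms quadratic in $(\gamma,\eta)$. The dots contain terms of higher order and the cubic terms $Xy^2,y^3$. A normal form transformation removes the latter without changing the displayed coefficients.

We use the symmetric Takens–Bogdanov theorem ([16, Ch. 4], [17, §7.3]). Such an odd family has a curve $\beta_2=\frac45\varepsilon\beta_1+o(\beta_1)$, $\beta_1>0$, on which the portrait in a fixed neighbourhood of the origin is as follows.

- The origin is a saddle with two homoclinic loops, forming a figure-eight.
- Each loop contains a hyperbolic stable focus.
- There is exactly one periodic orbit. It is hyperbolic and attracting, surrounds both loops, and shrinks to the origin as $\beta_1\to0$.

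The saddle has eigenvalues $\lambda>0>-\mu$ with $\lambda-\mu=\beta_2>0$. On this curve $\gamma=-\frac7{15}\varepsilon\eta+o(\eta)$, which by (3) is the curve $\tau_h$. Let $D_0$ be the closed disc bounded by the cycle, and $E$ a slightly larger disc into which the flow points. For small $f$, the foci and the cycle persist as two attracting periodic solutions and a normally hyperbolic attracting torus.

The Melnikov function of a loop is a pure harmonic, and we check that it is nonzero. On the loop, the derivative of $G$ with respect to $w$ is $O(\eta)$. The coefficient of $f$ in $\dot y$ is therefore $\sin\nu t+O(\eta)$.

In the variables $X/\sqrt\eta$ and $\sqrt\eta\,t$, the unforced system converges in $C^1$ to $X''=X-X^3$ as $\eta\to0$. The loop converges to $X_0=\sqrt2\operatorname{sech}t$ with uniform exponential tails, and the frequency converges to $\bar\nu=\Omega/\sqrt2$. The normalized Melnikov function thus tends to
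$$\int X_0'(t)\sin\bar\nu(t+t_0)\,dt=-\sqrt2\,\pi\bar\nu\operatorname{sech}(\pi\bar\nu/2)\cos\bar\nu t_0\not\equiv0.$$
Fix $\eta$ small enough for it to be nonzero.

### B. The return map

For small $f$ the saddle becomes a periodic solution $p$. Straighten its local invariant manifolds, respecting the symmetry, so that
$$\dot u=au,\qquad\dot s=-bs,\qquad a-\lambda,\ b-\mu=O(|u|+|s|+f).$$
Orient the axes so that one loop leaves along $u>0$ and returns along $s>0$. We work in the box $|u|,|s|\le\delta$, with $\delta$ small and then $f$ small. Constants in $O(\delta)$ are independent of $\delta$, and $o(1)$ refers to $f\to0$.

Suppose a solution leaves the box at time $t_n$ at $(\sigma_n\delta,s_n)$, where $\sigma_n=\pm1$. Put $\theta_n=\nu t_n$. If $|s_n|$ is at most a small $\bar s$, the solution re-enters at $(u_n,\sigma_n\delta)$ at a time $\hat t_n$. After a shift of the time origin,
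$$u_n=As_n-fm\sin\theta_n+O(s_n^2+f^2),\qquad\hat t_n=t_n+L+O(|s_n|+f).\tag{5}$$
Here $A>0$ because the flow is planar, and $m>0$ by the Melnikov computation. By symmetry, the same formulas hold for both loops. They are Taylor expansions in $(s_n,f)$ and may be differentiated.

If $u_n=0$, the solution lies in the stable manifold $W^s(p)$. Otherwise
$$\sigma_{n+1}=\operatorname{sign}u_n,\qquad\operatorname{sign}s_{n+1}=\sigma_n.$$

Let $T_n=t_n-\hat t_{n-1}$ be the time spent in the box. There $\int(|u|+|s|)\,dt=O(\delta)$, and $a\ge\rho b$ for some $\rho\in(1,2)$. Hence
$$\ln\frac\delta{|s_n|}=(\mu+O(f))T_n+O(\delta),\qquad\frac{|u_{n-1}|}\delta\le\Big(\frac{|s_n|}\delta\Big)^{\rho}.\tag{6}$$
The variational equation for $(\ln|u|,\ln|s|)$ has coefficients $O(|u|+|s|)$, so its transition matrix across the box is $I+O(\delta)$. Taking account of the entry and exit times, we get
$$\begin{aligned}d\ln|s_n|&=-\mu\,dT_n+O(\delta)(|dt_n|+|d\hat t_{n-1}|),\\ d\ln|u_{n-1}|&=-\lambda\,dT_n+O(\delta)(|dt_n|+|d\hat t_{n-1}|).\end{aligned}\tag{7}$$

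By (5) and (6), if $\bar s$ is small there is a constant $C_1$ such that
$$C_1f\le|s_n|\le\bar s\quad\Longrightarrow\quad\sigma_{n+1}=\operatorname{sign}s_n\ \text{ and }\ |s_{n+1}|\ge2|s_n|.\tag{8}$$
Such a solution eventually exits with $|s|\ge\bar s$. These exit points form compact subsets of the unforced basins, so they remain in the basins for small $f$. The solution tends to the periodic attractor inside loop $\sigma_n$ if $\sigma_ns_n>0$, and to the torus if $\sigma_ns_n<0$.

By the same compactness, free solutions in $E$ stay in a thin neighbourhood of the figure-eight. A free solution therefore either lies in $W^s(p)$ or makes infinitely many excursions, all with $|s_n|<C_1f$. In the second case, (5) and (6) give
$$u_n=O(f^\rho),\qquad As_n=fm(\sin\theta_n+o(1)).\tag{9}$$

### C. The three boundaries coincide

**Proposition 1.** *For $f$ in a sequence of intervals accumulating at $0$, every neighbourhood of a free point in the interior of $E$ meets all three planar basins.*

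*Proof.* **Step 1: points of $W^s(p)$.** On the unstable manifold $s_0=0$, while $\sigma_0$ and $\theta_0$ are arbitrary. Taking $\sin\theta_0=\pm1$ gives $u_0\approx\mp fm$. Then (6) gives $|s_1|>C_1f$, and all signs of $\sigma_1$ and $s_1$ occur. So the unstable manifold meets all three basins. By the inclination lemma, so does every neighbourhood of a point of $W^s(p)$.

It remains to show that $W^s(p)$ is dense in the free set. Suppose that a disc $D$ of initial conditions around a free point misses $W^s(p)$. Moving along the flow, we may assume that $D$ lies in the box. Quantities with superscript $0$ belong to this free solution.

**Step 2: the itinerary is eventually 2-periodic.** Between excursions of bounded duration, free solutions spend a time of order at least $\ln(1/f)$ in the box. There the divergence exceeds $(\lambda-\mu)/2$. The Jacobian of the flow therefore tends to infinity at every free point of $D$. Since $E$ has finite area, Fatou's lemma shows that $D$ contains a point that is not free.

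For large $n$, that point has $|s_j|>C_1f$ for some $j\le n$. Move towards it along a segment from the free point, and stop when $\max_{j\le n}|s_j|$ first equals $C_1f$. No $u_j$ vanishes on the way, so $\sigma_1,\dots,\sigma_{n+1}$ do not change. By (8), the maximum at the stopping point is attained at $j=n$, and $\sigma_{n+1}=\operatorname{sign}s_n=\sigma_{n-1}$. Hence
$$\sigma^0_{n+1}=\sigma^0_{n-1}\quad\text{for all large }n.\tag{10}$$

**Step 3: choice of $f$.** Put $K=\nu/\mu$ and
$$g(\theta)=\theta+c+K\ln|\sin\theta|,\qquad c=K\ln\frac{fm}{A\delta}-\nu L.$$
By (5), (6) and (9), free solutions satisfy $\theta_{n-1}=g(\theta_n)+O(\delta)+o(1)$ whenever $\sin\theta_n$ is bounded away from zero.

Let $\theta_c\in(0,\pi)$ be the critical point of $g$, given by $\sin\theta_c+K\cos\theta_c=0$. As $c$ approaches a value where $\sin g(\theta_c)=0$, the number $g(g(\theta_c))$ tends continuously to $-\infty$. We can therefore choose $c_0$ for which
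$$\sin g(\theta_c)\ne0,\qquad\sin g(g(\theta_c))<0.$$

By continuity there is $\kappa>0$, depending only on $K$, with the following property for small $\delta$ and $f$. If $|c-c_0|<\kappa$ and $|\theta_n-\theta_c|<2\kappa$, both modulo $\pi$, then $\sin\theta_n\sin\theta_{n-2}$ is negative and bounded away from zero. By (9) this means $s_ns_{n-2}<0$, that is, $\sigma_{n-1}\ne\sigma_{n-3}$.

We take the values of $f$ for which $|c-c_0|<\kappa$ modulo $\pi$. They form a sequence of intervals accumulating at $0$. By (10), $\theta_n^0$ is then at distance at least $2\kappa$ from $\theta_c+\pi\mathbb Z$ for all large $n$.

**Step 4: stretching.** An *$n$-curve of radius $\ell\le\kappa$* is a $C^1$ curve of solutions from $D$, passing through the free one, that is parametrized by $\theta_n\in[\theta_n^0-\ell,\theta_n^0+\ell]$ and satisfies $|d\hat t_{n-1}|\le\delta|dt_n|$. For large $n$, we obtain one of small radius by varying $u_{n-1}$ with $\hat t_{n-1}$ fixed.

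On an $n$-curve, (7) gives $d\ln|s_n|=-(\mu+O(\delta))\,dt_n$, so $s_n=O(f)$. Wherever $|u_n|\le2|u_n^0|$, the second formula in (9) holds, and differentiating (5) gives
$$\frac{du_n}{d\theta_n}=-\frac{fm}K\big(\sin\theta_n+K\cos\theta_n+O(\delta)+o(1)\big).$$
By Step 3, for small $\delta$ this has modulus at least $c_1f$, where $c_1>0$ is independent of $n$ and $f$.

Put $M=c_1f/|u_n^0|$. By (9), $M\to\infty$ as $f\to0$, uniformly in $n$. Since $u_n$ cannot vanish on the curve,
$$\ell\le1/M<\kappa/2.\tag{11}$$

Restrict to the subcurve through the free solution on which $|u_n-u_n^0|\le c_1f\ell/2$. There $|d\ln|u_n||\ge\frac M2|d\theta_n|$, and $\ln|u_n|$ changes by at least $M\ell/3$ on each side. Also $|d\hat t_n|\le2|dt_n|$ by (5).

For large $M$, (7) now gives $|d\hat t_n|\le\delta|dt_{n+1}|$ and $|d\ln|u_n||\le4\lambda|dt_{n+1}|$. So $\theta_{n+1}$ changes monotonically, by at least $\nu M\ell/(12\lambda)\ge2\ell$ on each side. The subcurve thus contains an $(n+1)$-curve of radius $2\ell$. Iterating contradicts (11). ∎

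For a fixed admissible $f$, a sufficiently small change of the parameters alters the excursion map by less than $f^2$ in $C^1$. This is absorbed by the remainders in (5), and the other estimates also persist. Proposition 1 therefore holds on an open set of parameters.

### D. Proof of Theorem 1

We return to the equation without cutoff. The cubic term dominates at large amplitude, so all solutions are global. They are eventually bounded by a constant that is uniform in $|\gamma|,|\eta|,f\le1$.

At $\gamma=\eta=f=0$, put $v=\dot x$ and
$$H=\frac\varepsilon8x^4+\frac1{2\varepsilon}\int_{t-\varepsilon}^t(t'-t+\varepsilon)v(t')^2\,dt'.$$
The equation reads $\frac1\varepsilon\int_{t-\varepsilon}^t(v(t)-v(t'))\,dt'=-\frac\varepsilon2x^3$, which gives
$$\dot H=-\frac1{2\varepsilon}\int_{t-\varepsilon}^t(v(t)-v(t'))^2\,dt'.$$
Consider a bounded solution defined on $\mathbb R$. On its $\alpha$-limit set $v$ is constant, so $v=0$ and $x=0$. Since $H\ge0$ is nonincreasing, the whole solution is zero.

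By the Arzelà–Ascoli theorem, for $f=0$ and small $(\gamma,\eta)$ all bounded solutions on $\mathbb R$ are uniformly small. They solve the cutoff equation, so they lie on the graph of $\Psi$, and by the phase portrait they lie over $D_0$. The same compactness argument applies as $f\to0$. For small $f$ and nearby parameters, every solution eventually stays as close as we wish to the graph over $D_0$.

By Lemma 1, solutions of the cutoff equation that start near the graph over $E$ remain in $|x|<1$. There the two equations have the same basins.

Let $\phi$ be a free history. At a late time $t_1=n\varepsilon$, the point $\pi_{t_1}P\phi$ is a free point in the interior of $E$. Proposition 1 and Lemma 2 show that every neighbourhood of $\phi$ meets all three basins.

Finally, $\pi_0$ is a homeomorphism on the affine plane $w=0$. Solutions that start in the preimage of the interior of $E$ stay in $|x|<1$. This preimage is the region in the theorem. ∎

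**Remark.** For uncountably many of these parameters, every orbit on the torus is dense in it. Indeed, the estimates are uniform for $\nu$ in a short interval, so the curves $c(\nu,f)=c_0-j\pi$ are admissible for large $j$. Along them the rotation number is continuous and close to that of the unforced cycle, which varies with $\nu$. It therefore takes uncountably many irrational values, and Denjoy's theorem applies.

## IV. Slow forcing and any number of basins

### A. The frozen oscillator

Let $\gamma>0$, and consider a constant tilt $|h|\le f$:
$$\dot X=y,\qquad\dot y=-\gamma y-V'(X)+h.\tag{12}$$
We start with a smooth $V$ on $[x_-,x_+]$ such that $V'(x_-)>f$, $V'(x_+)<-f$ and $V''(x_\pm)<0$. We assume that $V''\ne0$ wherever $|V'|\le f$.

Extend $V$ smoothly to the right with $V''\le\gamma^2/8$, keeping $V'<-f$ up to a point beyond which $V''=\gamma^2/8$. Make the mirror extension on the left. Wells $q_i$ and saddles $p_i$ then alternate:
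$$q_1<x_-<p_1<q_2<\dots<p_{N-1}<x_+<q_N.$$
Energy decreases, so every orbit tends to an equilibrium. Moreover,
$$h-V'(X)>-\tfrac{\gamma^2}4(X-x_+)\qquad\text{for }X\ge x_+.\tag{13}$$
Thus $e^{\gamma t/2}(X-x_+)$ is convex there. An orbit that crosses $x_+$ to the right never returns, and it ends at $q_N$.

For $i\le N-2$, the right unstable separatrix of $p_i$ either *stops* at $q_{i+1}$, *connects* monotonically to $p_{i+1}$, or *passes* over $p_{i+1}$. Stopping and passing are open conditions.

While $y>0$, we have $d(y^2/2)/dX=-\gamma y-V'+h$. Raising $h$ increases this slope and moves the saddles to the left. By comparison, a separatrix that connects or passes at one tilt passes at all larger ones. So there is at most one connecting tilt $h_i^+$, with stopping below it and passing above it. Define $h_i^-$ likewise for connections from $p_{i+1}$ to $p_i$.

We consider two situations.

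**(W)** All these tilts exist, and
$$-f<h^-_{N-2}<\dots<h_1^-<0<h^+_{N-2}<\dots<h_1^+<f.$$

**(S)** For all $|h|\le f$, every separatrix ends at the adjacent well.

Under (W), a separatrix that passes one saddle runs outside the separatrix of that saddle, which also passes. It therefore ends at an outermost well. The only saddle connections are the $2(N-2)$ monotone ones above, and they occur at distinct tilts.

### B. The planar theorem

Put $h=f\sin\nu t$ in (12), and add to the vector field a continuous term $r(t,z)$, of period $2\pi/\nu$ and locally Lipschitz in $z$. The function $V'(X)-\gamma^2X/8$ is bounded. Hence, when $\sup|r|/(1+|z|)$ is small, a fixed large filled ellipse $E$ is forward invariant and absorbs all solutions. Put
$$\|r\|=\sup\frac{|r|}{1+|z|}+\operatorname{Lip}_z(r|_E).$$

**Proposition 2.** *For small $\nu$, and $\|r\|$ small depending on $\nu$, there is an exponentially stable periodic solution near each well. Under (W), their $N$ basins have the full Wada property in the plane. Under (S), no point lies on the boundary of three of them.*

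*Proof.* We assume $\|r\|\le\nu$ throughout.

**Traps and blocks.** Choose a quadratic Lyapunov function for the linearization at $q_i(h)$, smooth in $h$. For small $\nu$, a small sublevel set is forward invariant, and solutions inside it approach one another exponentially. This *trap* contains the periodic solution. The free solutions are those that never enter a trap.

At $p_i(h)$, let $(u,s)$ be the coordinates along the eigenvectors $(1,\lambda)$ and $(1,-\lambda-\gamma)$, where $\lambda=\lambda_i(h)>0$. Then
$$\dot u=\lambda u+O(u^2+s^2+\nu),\qquad\dot s=-(\lambda+\gamma)s+O(u^2+s^2+\nu).$$
Let $Q_i^\delta$ be the moving *block* $|u|,|s|\le\delta$. For small $\delta$ and then small $\nu$, solutions cross its sides $s=\pm\delta$ inwards and its sides $u=\pm\delta$ outwards. Those with $|u|\ge\delta/10$ leave in bounded time.

When $r=0$, there is $c>0$ such that tangent vectors along solutions in a block obey the following.

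(i) The cone $|s|\le|u|$ is forward invariant, and $e^{-ct}|u|$ increases in it.

(ii) The cone $|u|\le4|s|$ is backward invariant, and $e^{(\gamma+c)t}|s|$ decreases in it.

Call a phase $\theta$ *critical* if there is a connection at $h=f\sin\theta$. At such a phase $\cos\theta\ne0$. Choose a periodic partition by noncritical phases $\theta_k$, with at most one critical phase in each interval, and put $t_k=\theta_k/\nu$.

**Step 1: leaving a block.** We will argue with sequences of solutions in $E$ for which $\nu\to0$. Seen from times whose phases converge, a subsequence converges locally uniformly to a frozen orbit.

Suppose the solutions leave $Q_i^\delta$ after stays whose lengths tend to infinity. The limit orbit stays in the block for all negative times, so it is a separatrix of $p_i$. One of the following holds.

- It ends at a well, and the solutions enter that trap within a bounded time.
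- The limiting phase is critical and the separatrix is the connection. Within a bounded time, the solutions begin stays of diverging length in the neighbouring block.

In the second case, they cannot leave the new block before the next $t_k$ without being trapped. This is because the interval contains no other connection.

**Step 2: free solutions rest near saddles.** *For each small $\delta$ and then small $\nu$, a free solution that is in $E$ at time $t_{k-1}$ lies in some $Q_i^\delta$ at time $t_k$.*

Otherwise take a sequence of counterexamples; by periodicity, $k$ may be fixed. Choose $\theta'\in(\theta_{k-1},\theta_k)$ with no critical phase in $[\theta',\theta_k]$. The limit orbit seen from phase $\theta'$ cannot tend to a well, so it tends to a saddle. The solutions thus begin stays of diverging length in a block. By Step 1, these stays cannot end by time $t_k$, a contradiction.

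**Step 3: expansion.** *There is $\varrho>0$ such that the following holds for $r=0$ and small $\nu$. If a solution lies in blocks of size $2\varrho$ at both $t_k$ and $t_{k+1}$, every nonzero tangent vector with $|s|\le|u|$ is mapped to a vector $(u',s')$ with $|s'|<|u'|/4$ and $|u'|\ge4|u|$.*

Fix $\delta$ and take counterexamples with $\varrho,\nu\to0$. If they remain in one block $Q_i^\delta$, the claim follows from (i) and (ii). Otherwise, by Step 1, they make exactly one transit. It follows a connection $X_*(t)$ at a critical phase $\theta_*$. Shift time so that the exit occurs at $0$. The interval becomes $[t_-,t_+]$, with $|t_\pm|\ge c'/\nu$.

The variational equation is $\ddot\xi+\gamma\dot\xi+V''(X)\xi=0$. Let $\xi$ be its solution with the given initial vector. Let $\zeta$ be any nonzero solution whose final vector satisfies $|u|\le4|s|$. Normalize both to have unit size at $t=0$. By (i) and (ii),
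$$|\xi|+|\dot\xi|\le Ce^{ct}\ \text{ on }[t_-,0],\qquad|\zeta|+|\dot\zeta|\le Ce^{-(\gamma+c)t}\ \text{ on }[0,t_+].$$
Their limits solve the variational equation along $X_*$ and decay at $-\infty$ and $+\infty$ respectively. Both limits are therefore nonzero multiples of $\dot X_*$. Rescale by bounded factors so that $\xi(0)=\zeta(0)=\dot X_*(0)$. Then both converge to $\dot X_*$.

The velocity $v=\dot X$ satisfies $\ddot v+\gamma\dot v+V''(X)v=\dot h$. Hence
$$\frac d{dt}\big[e^{\gamma t}(\dot v\xi-v\dot\xi)\big]=e^{\gamma t}\dot h\,\xi,$$
and the same holds for $\zeta$. Integrate the first identity over $[t_-,0]$ and the second over $[0,t_+]$, and add. The terms at $t_\pm$ are exponentially small in $1/\nu$, and dominated convergence gives
$$v(0)\big(\dot\zeta(0)-\dot\xi(0)\big)=f\nu\Big(\cos\theta_*\int_{\mathbb R}e^{\gamma t}\dot X_*\,dt+o(1)\Big).$$
The integral is nonzero because $X_*$ is monotone. So the Wronskian of $\xi$ and $\zeta$ at $t=0$ has modulus at least $c''\nu$.

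In particular, $\xi$ itself is not a possible choice of $\zeta$, which means that $|s'|<|u'|/4$. The Wronskian times $e^{\gamma t}$ is constant, so the final vector of $\xi$ has size at least a constant times $\nu e^{ct_+}$. This tends to infinity while the initial vector stays bounded. The claim follows.

**Step 4: growth of arcs.** Fix such a small $\varrho$, then a small $\nu$, and apply Step 2 with $\delta=\varrho/10$. By Gronwall's inequality, the flow map $P_k$ from $t_k$ to $t_{k+1}$ converges to the unperturbed one as $\|r\|\to0$, uniformly and in Lipschitz norm on $E$.

Take $\|r\|$ small. Near any point of a block $Q^\varrho$ that is mapped into a block $Q^\varrho$, Step 3 applies to chords. Those of slope at most $1/2$ are mapped to chords of slope at most $1/2$, and their $u$-length at least doubles.

A *horizontal arc* is the graph of a $\frac12$-Lipschitz function $s(u)$ in a block $Q_i^\varrho$. It is *spanning* if $u$ runs over $[-\varrho,\varrho]$.

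Let a horizontal arc at time $t_k$ extend at least $\ell$ on each side of a free point. The image of that point lies in some $Q_j^{\varrho/10}$. Take the maximal subarc around the point whose image lies in $Q_j^\varrho$. This image is horizontal, and it cannot reach $|s|=\varrho$, because $\varrho/10+11\varrho/20<\varrho$. On each side it therefore extends at least $2\ell$ or reaches $|u|=\varrho$.

Iterating, *every horizontal arc with a free point in its interior has a subarc whose image is spanning*. If $\ell\ge9\varrho/10$, there is such a subarc at every later $t_k$.

**Step 5: under (W), a spanning arc meets every basin.** Let $\Gamma$ span $Q_i^\varrho$. The points that leave the block to the right form an open subset of $\Gamma$, as do those that leave to the left. Each subset contains one endpoint.

Consider the component of the first subset that contains the right endpoint. Its missing endpoint never leaves the block. On this component the exit time is continuous and takes all later values.

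Choose a subarc $I$ whose exit phases run from $2\pi l$ to $2\pi l+\pi/2$, with $l$ so large that all its points stay in the block for a time at least $1/\nu$. These points have $|u|<\varrho/10$. For small $\nu$, Step 1 gives the following.

- The endpoint that exits at tilt $0$ is trapped at $q_{i+1}$.
- If $i\le N-2$, the endpoint that exits at tilt $f$ is trapped at $q_N\ne q_{i+1}$.
- Any free point of $I$ follows the connection to $p_{i+1}$, and lies in $Q^\varrho_{i+1}$ at the first $t_k$ after its exit.

For $i\le N-2$, connectedness of $I$ provides such a free point. By Step 4, a subarc of $\Gamma$ has an image that spans $Q^\varrho_{i+1}$.

The same argument works to the left. Thus an arc spanning block $i$ meets basins $i$ and $i+1$, and it produces arcs spanning the neighbouring blocks. By induction it meets every basin.

**Conclusion.** A free solution lies in some $Q^{\varrho/10}$ at a late time $t_k$. Under (W), Steps 4 and 5 show that every horizontal segment centred there, however short, meets all basins. Pulling back by the flow proves the full Wada property.

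Under (S), apply Step 1 to sequences with $\varrho,\nu\to0$. For small $\varrho$ and $\nu$, solutions starting in $Q_i^\varrho$ can enter only traps $i$ and $i+1$. By Step 2, every free point then has a neighbourhood that meets at most two basins. ∎

On the graph of Lemma 1, Eq. (2) has the form just studied, with $\|r\|=O(\varepsilon)$ by (4). Small changes of $(\gamma,f,\nu)$ are also absorbed in $r$, after rescaling time. By Lemma 1(b), Proposition 2 therefore holds for (2) in $\mathcal C$, on an open set of parameters. It also holds in each subspace $\mathbb R^2\times W_0$, since the homeomorphism of Lemma 1 preserves $w$.

### C. Proof of Theorem 2

It remains to find a potential satisfying (W). Take $f=1/2$ and
$$V'(x)=\sin x-\kappa x\qquad\text{on }\big[\tfrac{2\pi}3,\ (2N-2)\pi-\tfrac{2\pi}3\big].$$
For small $\kappa$ this satisfies the assumptions of Section IV A, with $N-1$ saddles.

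First let $\kappa=0$. At $h=0$ the saddles have equal height, so the separatrices between them stop for every $\gamma>0$. At $h=\pm1/4$, the downhill separatrices pass when $\gamma=0$, and hence for a small $\gamma>0$, which we fix.

These properties persist for small $\kappa>0$. So all $h_i^\pm$ exist, with $0<\pm h_i^\pm<1/4$. A translation by $2\pi$ is equivalent to adding $2\pi\kappa$ to the tilt. Therefore $h^\pm_{i+1}=h_i^\pm-2\pi\kappa$, which gives (W). ∎

### D. Proof of Theorem 3

Take $V'=x-x^3$ on $[-2,2]$ and extend it as in Section IV A. Then $N=3$, and the roots $p_1<q_2<p_2$ of $x-x^3=h$ have sum zero.

Substitute Huxley's classical front $y=(X-p_1)(p_2-X)/\sqrt2$ into (12). It is an orbit exactly when $q_2=\sqrt2\gamma/3$. This value is indeed the middle root when $\gamma<\sqrt{3/2}$. Hence $h_1^+=q_2-q_2^3=f_c$, and $h_1^-=-f_c$ by symmetry.

Thus (W) holds for $f>f_c$, and (S) holds for $f<f_c$. Both alternatives are proved for the modified equation. We now compare it with the true one.

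*The true equation.* Suppose $x(t)\ge3/2$ is the maximum of $x$ on $[t-\varepsilon,t]$. From then on $\dot x\ge\frac\varepsilon2(x^3-x-f)>0$, and the solution blows up to $+\infty$. So $B_\pm$ consists of the histories $\phi$ for which $\pm x(t)>\max(3/2,\|\phi\|)$ at some time. These sets are open, and all other solutions are bounded.

A bounded solution has $\limsup|x|<3/2$. Otherwise a limit of its translates would attain an extremum of modulus at least $3/2$, where the equation forbids $\dot x=0$.

*The modified equation.* Suppose a history of norm less than $2$ first leaves $(-2,2)$ through $x=2$. Put $d=x-2$ and $\sigma=\gamma\varepsilon/2<1$. As long as $e^{\gamma t/2}d$ has been increasing since the exit, we have $d\ge0$ and $d(t-\varepsilon)\le e^\sigma d(t)$. Then (2) and (13) give
$$\dot d+\frac\gamma2d>\frac1\varepsilon\Big[1-(1-\sigma)e^\sigma-\frac{\sigma^2}2\Big]d\ge0.$$
So $e^{\gamma t/2}d$ keeps increasing, and $x>2$ forever. Free solutions return near the saddles, so this solution is not free. It lies in the basin of the right outer well. The left side is symmetric.

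The two equations agree until $|x|$ reaches $2$. Their basins therefore coincide on the ball $\|\phi\|<2$, at every initial time. This proves the assertion about affine histories.

Every free solution of the true equation eventually stays in this ball. In case (a), Lemma 2 shows that every neighbourhood of its initial history meets all three basins. In case (b), continuity of the solution map gives a neighbourhood that meets at most two.

Finally, (3) with $\eta=-1$ is a diffeomorphism onto an open set of parameters. The estimate (13) also holds for nearby $\gamma$, so both conclusions persist. ∎

## V. Discussion

The forced DAO does have the full Wada property, both in the double-well range and for the inverted potential. A linear delay is enough to produce it, and with a suitable potential the number of basins is arbitrary. These statements concern all continuous histories, so they do not depend on a choice of slice.

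The reduction also explains why plots over affine histories are reliable in the regions considered: that plane is carried homeomorphically onto the reduced phase space. Not every slice has this property. A slice contained in one fibre of $\pi_t$ lies entirely in one basin or entirely in the boundary.

The results have some limitations. The smallness thresholds are not computed, so we make no claim about the particular parameter values plotted in [3], nor about the equation with nonlinear delayed feedback studied there. Theorem 1 counts the torus as one attractor. It is indecomposable at the parameters of the Remark, but at phase-locked parameters its basin may split further. In Theorem 2, all the attractors are single periodic orbits on an open set of parameters.
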